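\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\announcedname}{}
\newtheorem*{announcedinner}{\announcedname}
\newenvironment{announced}[2]
  {\renewcommand{\announcedname}{#1 \ref{#2}}\begin{announcedinner}}
  {\end{announcedinner}}

\newcommand{\link}{\operatorname{link}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of hereditary conjugacy $p$-separability\\
for right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short and self-contained proof of Toinet's theorem that right-angled Artin groups are hereditarily conjugacy $p$-separable. The separating finite $p$-groups are written down explicitly, and conjugacy classes are told apart by a trace. As applications, we recover Minasyan's theorem on subgroups of finite index, and we show that non-conjugate elements of length at most $d$ remain non-conjugate in a torsion-free nilpotent quotient whose class is bounded linearly in $d$.
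\end{abstract}

\section{Introduction}

A finite simplicial graph $\Gamma=(V,E)$ determines a \emph{right-angled Artin group}
\[
G_\Gamma=\langle\, V \mid vw=wv \text{ whenever } \{v,w\}\in E\,\rangle .
\]
Its \emph{rank} is $|V|$. We write $\link(v)$ for the set of neighbours of a vertex $v$; thus $v\notin\link(v)$.

Given an element $g$ and a subgroup $H$ of a group, put $g^H=\{aga^{-1}\mid a\in H\}$. A group is \emph{conjugacy separable} when any two non-conjugate elements have non-conjugate images in some finite quotient. For a prime $p$, it is \emph{conjugacy $p$-separable} when this quotient can always be chosen to be a $p$-group. The following strengthening was introduced in \cite{T}.

\begin{definition}
A group is called hereditarily conjugacy $p$-separable when all of its subnormal subgroups of $p$-power index are conjugacy $p$-separable.
\end{definition}

Minasyan showed that all subgroups of finite index in $G_\Gamma$ are conjugacy separable (see \cite{M}). Toinet then obtained the analogous statement for $p$-groups (see \cite{T}, Theorem 6.15), and derived residual properties of $\operatorname{Out}(G_\Gamma)$ from it. Ferov extended both theorems to graph products (see \cite{F}). The purpose of this paper is to give a direct proof of Toinet's theorem:

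\begin{announced}{Theorem}{main}
For every finite simplicial graph $\Gamma$ and every prime $p$, the group $G_\Gamma$ is hereditarily conjugacy $p$-separable.
\end{announced}

The same argument yields Minasyan's theorem:

\begin{announced}{Corollary}{hcs}
All subgroups of finite index in $G_\Gamma$ are conjugacy separable.
\end{announced}

Since our quotients are explicit, we also get a quantitative form of Corollary 7.1 of \cite{T}. (For the corresponding linear bound when an element is to be separated from the identity, see \cite{MP}.)

\begin{announced}{Corollary}{nilp}
Let $G_\Gamma$ have rank $r$. Two non-conjugate elements of word length at most $d$ have non-conjugate images in a torsion-free nilpotent quotient of class at most $(2r+1)d+1$.
\end{announced}

The earlier proofs known to us, those of \cite{M}, \cite{T} and \cite{F}, split the group as an HNN extension or an amalgam, and carry a condition on centralizers through an induction on the rank. They also rely on the conjugacy separability of virtually free groups, or on its analogue for the relevant class of finite groups, which in \cite{T} is a substantial theorem in itself. None of this is needed here. Nor do we use normal forms, the solution of the conjugacy problem, or the residual finiteness of $G_\Gamma$: the proof starts from the presentation.

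The idea is as follows. Fix a suitable finite cover of the Salvetti complex of $G_\Gamma$. To an element $g$ we attach the finite set $\W(g)$ of sequences of hyperplanes crossed by its shortest cyclic representatives. We then form a Magnus expansion with one variable for each hyperplane. The indicator function of $\W(g)$ is a twisted trace, and its value on the expansion of $g$, or of an element that is no longer than $g$, can be read off from a single monomial.

The ingredients have the following sources. The expansion $v\mapsto 1+x_v$ is due to Magnus \cite{Ma}. It was adapted to $G_\Gamma$ by Droms \cite{D} and by Duchamp and Krob \cite{DK}, and detecting an element by its longest square-free monomial is the standard way of using it (see \cite{W}). It is also well known that cyclically invariant combinations of Magnus coefficients are class functions (see \cite{G} for a general treatment). Recording the hyperplanes crossed by a path is the method of Crisp and Wiest \cite{CW} and of Haglund and Wise \cite{HW}. Rotations and commutations of words are the usual tools for the conjugacy problem in $G_\Gamma$ and its subgroups (see \cite{CGW}). Finally, the use of normal subgroups preserved by commuting retractions comes from Section 4 of \cite{M}. What we add is the combination of these ideas in Lemma \ref{rigid} and Proposition \ref{key}.

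Section 2 introduces the sets $\W(g)$, in purely algebraic terms. Section 3 constructs the expansion and the traces. The main theorem is proved in Section 4, and the two corollaries in Section 5. A routine lemma on subnormal subgroups is proved in the appendix.

\section{Walls}

From now on, $G=G_\Gamma$. For $S\subset V$, let $\rho_S$ be the endomorphism of $G$ that fixes the vertices in $S$ and kills the others. We have $\rho_S\circ\rho_T=\rho_{S\cap T}$. We abbreviate $\rho_{\{v\}}$ to $\rho_v$, and we put $L_v=\langle\link(v)\rangle$.

\begin{definition}
A normal subgroup $N$ of finite index in $G$ is admissible if $\rho_S(N)\subset N$ for all $S\subset V$, and $v^2\notin N$ for all $v\in V$.
\end{definition}

Fix an admissible subgroup $N$. Put $P=G/N$, and write $\bar g$ for the image of $g\in G$ in $P$. The group $G$ acts on the left, through $P$, on the finite set
\[
X=\bigsqcup_{v\in V} G/L_vN .
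\]
The elements of the summand indexed by $v$ are called \emph{walls of type $v$}. (They correspond to the hyperplanes labelled $v$ in the cover of the Salvetti complex associated to $N$, but we shall not use this.) A \emph{letter} is a symbol $s=v^\eps$, with \emph{type} $v\in V$ and \emph{sign} $\eps=\pm1$. To each letter we attach a wall of the same type:
\[
x_v=L_vN, \qquad x_{v^{-1}}=v^{-1}\cdot x_v .
\]
Since $v$ centralizes $L_v$, both of these walls have stabilizer $L_vN$. In particular,
\begin{equation}\label{fix}
s\cdot x_t=x_t \quad\text{whenever the letters $s$ and $t$ have adjacent types.}
\end{equation}

\begin{definition}
An expression of $g\in G$ is a tuple $(a;s_1,\dots,s_n)$, where $a\in G$, the $s_i$ are letters, and $g=as_1\cdots s_na^{-1}$. Its wall word is the word $y_1\cdots y_n$ in the alphabet $X$ given by
\begin{equation}\label{wall}
y_i=as_1\cdots s_{i-1}\cdot x_{s_i}.
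\end{equation}
The least possible value of $n$ is denoted by $\ell(g)$, and the expressions attaining it are called minimal. The set of wall words of all minimal expressions of $g$ is denoted by $\W(g)$.
\end{definition}

The function $\ell$ is constant on conjugacy classes of $G$, and vanishes only at the identity.

\begin{lemma}\label{moves}
Let $g\in G\setminus\{1\}$, and let $n=\ell(g)$.
\begin{enumerate}
\item A word $y_1\cdots y_n$ lies in $\W(g)$ if and only if $y_2\cdots y_n(g\cdot y_1)$ does.
\item The set $\W(g)$ is stable under exchanging two consecutive walls of adjacent types.
\item No word in $\W(g)$ has two equal consecutive walls.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(a;s_1,\dots,s_n)$ be a minimal expression of $g$, with wall word $y_1\cdots y_n$.

1. Its \emph{rotation} $(as_1;s_2,\dots,s_n,s_1)$ is again a minimal expression of $g$. The wall word of the rotation is $y_2\cdots y_n(g\cdot y_1)$, because $as_1\cdots s_n=ga$. So the operation in the statement maps $\W(g)$ into itself. As this operation is a permutation of the finite set $X^n$, the converse follows.

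2. If $s_i$ and $s_{i+1}$ have adjacent types, exchanging them gives another minimal expression of $g$. By \eqref{fix}, the effect on the wall word is to exchange $y_i$ and $y_{i+1}$.

3. Suppose that $y_i=y_{i+1}$. Then $s_i$ and $s_{i+1}$ have the same type $v$, so $s_i=s_{i+1}$ by minimality. By \eqref{wall}, $s_i$ fixes $x_{s_i}$, whence $v\in L_vN$. Applying $\rho_v$ gives $v\in N$, contrary to admissibility.
\end{proof}

The next lemma says that $\bar g$ and any one word of $\W(g)$ determine $g^N$.

\begin{lemma}\label{rigid}
Let $g,h\in G\setminus\{1\}$. If $\bar g=\bar h$ and $\W(g)\cap\W(h)\neq\emptyset$, then $h\in g^N$.
\end{lemma}

\begin{proof}
Take minimal expressions $(a;s_1,\dots,s_n)$ of $g$ and $(b;t_1,\dots,t_n)$ of $h$ with the same wall word $y_1\cdots y_n$. Let $v_i$ be the type of $y_i$, which is also the type of $s_i$ and of $t_i$.

\medskip
\noindent\underline{Step 1}: We prove that $s_i=t_i$ for all $i$.

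Since $\bar g=\bar h$, the two wall words stay equal when both expressions are rotated. It is therefore enough to prove that $s_1=t_1$. Put $v=v_1$, $s_{n+1}=s_1$, and $y_{n+1}=g\cdot y_1=h\cdot y_1$, so that \eqref{wall} also holds for $i=n+1$. Let $j\geq2$ be the least index such that the type of $y_j$ is not in $\link(v)$. It exists because $y_{n+1}$ has type $v$. We have $s_j\neq s_1^{-1}$. This is clear if $j=n+1$, and it follows from minimality if $j\leq n$, since $s_2,\dots,s_{j-1}$ commute with $v$.

For a wall of type $w\notin\link(v)$ (the case $w=v$ included), define a \emph{height} in $\langle\bar v\rangle$ by
\[
\eta(c\cdot x_w)=\overline{\rho_v(c)} \qquad (c\in G).
\]
This is well defined, because $\rho_v$ kills $L_w$ and maps $N$ into $N$. For a letter $s$ whose type is not in $\link(v)$, the height $\eta(x_s)$ is $\bar v^{-1}$ if $s=v^{-1}$, and is $1$ otherwise. As $\rho_v$ kills $s_2,\dots,s_{j-1}$, we have
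\[
\eta(y_1)^{-1}\eta(y_j)=\eta(x_{s_1})^{-1}\,\bar s_1\,\eta(x_{s_j}).
\]
If $s_1=v$, then $s_j\neq v^{-1}$, and the right-hand side is $\bar v$. If $s_1=v^{-1}$, the right-hand side is $\eta(x_{s_j})\in\{1,\bar v^{-1}\}$, which differs from $\bar v$ because $\bar v^2\neq1$. Thus $s_1=v$ if and only if $\eta(y_1)^{-1}\eta(y_j)=\bar v$. This criterion involves only $y_1,\dots,y_{n+1}$, so it applies equally to $t_1$. Hence $s_1=t_1$.

\medskip
\noindent\underline{Step 2}: We prove that $z=a^{-1}b$ is congruent modulo $N$ to an element commuting with every $s_i$.

By Step 1 and \eqref{wall}, $z$ fixes the wall $s_1\cdots s_{i-1}\cdot x_{s_i}$ for each $i$. If $\bar z$ commutes with $\bar s_1,\dots,\bar s_{i-1}$, it follows that $z$ fixes $x_{s_i}$. Then $z\in L_{v_i}N$, and so $\bar z$ commutes with $\bar s_i$ as well. By induction, $z\in L_{v_i}N$ for all $i$.

Consequently $\bar z$ is fixed by the endomorphisms of $P$ induced by the maps $\rho_{\link(v_i)}$. Their composite is induced by $\rho_S$, where $S=\bigcap_i\link(v_i)$. The element $c=\rho_S(z)$ therefore satisfies $\bar c=\bar z$. It lies in $\langle S\rangle$, so it commutes with every $s_i$.

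\medskip
\noindent\underline{End of the proof}: We have $b=az=kac$ for some $k\in N$. Hence
\[
h=kac\,s_1\cdots s_n\,c^{-1}a^{-1}k^{-1}=kgk^{-1}.\qedhere
\]
\end{proof}

\section{A Magnus expansion and its traces}

We keep the admissible subgroup $N$, and we fix a prime $p$ and an integer $d\geq1$. Let $A$ be the quotient of the free associative algebra $\F_p\langle X\rangle$ by the two-sided ideal $J$ generated by:
\begin{itemize}
\item the elements $xy-yx$, where $x$ and $y$ are walls of adjacent types,
\item the squares $x^2$, where $x$ is a wall,
\item the words of length $d+1$.
\end{itemize}
The algebra $A$ is finite, and the ideal $I$ of $A$ generated by $X$ satisfies $I^{d+1}=0$. Hence $U=1+I$ is a finite $p$-group. The action of $G$ on $X$ preserves types, so it extends to an action on $A$ by automorphisms, again through $P$. We may thus form the finite group
\[
Q=U\rtimes P,\qquad (\alpha,q)(\beta,q')=(\alpha\,(q\cdot\beta),\,qq').
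\]
It is a $p$-group whenever $P$ is.

\begin{lemma}\label{magnus}
There is a homomorphism $\varphi:G\to Q$ with $\varphi(v)=(1+x_v,\bar v)$ for all $v\in V$. Write $\varphi(g)=(\mu(g),\bar g)$. If an expression of $g$ has wall word $y_1\cdots y_n$, and its letters have signs $\eps_1,\dots,\eps_n$, then there is $u\in U$ such that
\[
\mu(g)=u\,(1+\eps_1y_1)\cdots(1+\eps_ny_n)\,(g\cdot u^{-1}).
\]
\end{lemma}

\begin{proof}
If $v$ and $w$ are adjacent, then \eqref{fix} gives
\[
(1+x_v,\bar v)(1+x_w,\bar w)=\big((1+x_v)(1+x_w),\,\bar v\bar w\big),
\]
which is symmetric in $v$ and $w$. So $\varphi$ exists. As squares of walls vanish, $\varphi(v^{-1})=(1-x_{v^{-1}},\bar v^{-1})$. Thus $\varphi(s)=(1+\eps x_s,\bar s)$ for every letter $s$ of sign $\eps$. If $(a;s_1,\dots,s_n)$ is the given expression, then \eqref{wall} yields
\[
(1,\bar a)\,\varphi(s_1\cdots s_n)\,(1,\bar a)^{-1}
=\big((1+\eps_1y_1)\cdots(1+\eps_ny_n),\,\bar g\big).
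\]
Put $u=\mu(a)$. Since $\varphi(a)=(u,1)(1,\bar a)$, conjugating this equality by $(u,1)$ gives the formula.
\end{proof}

\begin{lemma}\label{trace}
Let $g\in G$ with $1\leq\ell(g)\leq d$. There is a linear form $\tau_g:A\to\F_p$ that takes the value $1$ on the words in $\W(g)$ and the value $0$ on all other words. It satisfies
\[
\tau_g(\alpha\beta)=\tau_g\big(\beta\,(g\cdot\alpha)\big)\qquad\text{for all }\alpha,\beta\in A.
\]
In particular, $\tau_g\big(u\,\alpha\,(g\cdot u^{-1})\big)=\tau_g(\alpha)$ for all $u\in U$ and $\alpha\in A$.
\end{lemma}

\begin{proof}
The prescribed values define a linear form on $\F_p\langle X\rangle$. It vanishes on $J$ by parts 2 and 3 of Lemma \ref{moves}, and because $\ell(g)\leq d$. By bilinearity, it suffices to check the identity when $\alpha$ and $\beta$ are words. If their lengths do not add up to $\ell(g)$, both sides are $0$. Otherwise, apply part 1 of Lemma \ref{moves} once for each wall of $\alpha$.
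\end{proof}

\section{Proof of the main theorem}

The theorem will follow from the next proposition, in which $N$, $d$ and $\varphi$ are as in Section 3.

\begin{proposition}\label{key}
Let $g,h\in G$ with $\ell(g)\leq d$ and $\ell(h)\leq d$. If $\varphi(g)=\varphi(h)$, then $h\in g^N$.
\end{proposition}

\begin{proof}
Put $n=\ell(g)$ and $m=\ell(h)$. The statement is symmetric in $g$ and $h$, so we may assume that $m\leq n$. We may also assume that $n\geq1$, since otherwise $g=h=1$. Choose minimal expressions of $g$ and $h$, with wall words $y_1\cdots y_n$ and $y'_1\cdots y'_m$, and with signs $\eps_i$ and $\eps'_i$ respectively. We have $\bar g=\bar h$ and $\mu(g)=\mu(h)$. Applying $\tau_g$ to the second equality, and using Lemmas \ref{magnus} and \ref{trace}, we get
\[
\tau_g\big((1+\eps_1y_1)\cdots(1+\eps_ny_n)\big)
=\tau_g\big((1+\eps'_1y'_1)\cdots(1+\eps'_my'_m)\big).
\]
The form $\tau_g$ vanishes on words of length less than $n$. So the left-hand side equals $\eps_1\cdots\eps_n\neq0$, while the right-hand side is $0$ unless $m=n$ and $y'_1\cdots y'_m\in\W(g)$. Therefore $h\neq1$ and $\W(g)$ meets $\W(h)$. By Lemma \ref{rigid}, $h\in g^N$.
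\end{proof}

\begin{theorem}\label{main}
For every finite simplicial graph $\Gamma$ and every prime $p$, the group $G_\Gamma$ is hereditarily conjugacy $p$-separable.
\end{theorem}

\begin{proof}
Consider a subnormal subgroup $H$ of $p$-power index in $G$, and two elements $g,h\in H$ with $h\notin g^H$. By Lemma \ref{subnormal}, $H$ contains an admissible subgroup $N$ of $p$-power index in $G$. Construct $\varphi:G\to Q$ from $N$, $p$ and $d=\max(\ell(g),\ell(h))$. Then $Q$ is a finite $p$-group, and so is $\varphi(H)$.

Suppose that $\varphi(g)$ and $\varphi(h)$ are conjugate in $\varphi(H)$, say $\varphi(h)=\varphi(aga^{-1})$ with $a\in H$. Since $\ell(aga^{-1})=\ell(g)$, Proposition \ref{key} gives $h\in(aga^{-1})^N\subset g^H$, a contradiction.
\end{proof}

\section{Applications}

The second paragraph of the last proof is valid for any subgroup $H$ and any admissible $N\subset H$, whatever its index. We apply it to two other choices of $N$. The first gives the main result of \cite{M}.

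\begin{corollary}\label{hcs}
All subgroups of finite index in $G_\Gamma$ are conjugacy separable.
\end{corollary}

\begin{proof}
Let $H$ have finite index in $G$, and let $K$ be its normal core. There are finitely many homomorphisms $G\to G/K\times\Z/3\Z$. Let $N$ be the intersection of their kernels. This subgroup has finite index, is preserved by every endomorphism of $G$, and lies in $K$. It contains no $v^2$, as one sees from the exponent sum of $v$ modulo $3$. So $N$ is admissible, and we conclude as in the proof of Theorem \ref{main}, using any prime $p$.
\end{proof}

For the second choice, we denote the lower central series of a group $B$ by $C^1(B)=B$, $C^{k+1}(B)=[B,C^k(B)]$.

\begin{corollary}\label{nilp}
Let $G_\Gamma$ have rank $r$. Two non-conjugate elements of word length at most $d$ have non-conjugate images in a torsion-free nilpotent quotient of class at most $(2r+1)d+1$.
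\end{corollary}

\begin{proof}
Take $H=G$, $p=3$, and let $N$ be the kernel of the natural map $G\to(\Z/3\Z)^r$. It is admissible, so the two elements have non-conjugate images in $\varphi(G)\subset Q$.

The subgroups $U_i=1+I^i$ are normal in $Q$, and $U$ acts trivially by conjugation on $U_i/U_{i+1}\simeq I^i/I^{i+1}$. On this quotient, taking commutators with $Q$ thus amounts to multiplying by the augmentation ideal $\omega$ of
\[
\F_3[P]\simeq\F_3[T_1,\dots,T_r]/(T_1^3,\dots,T_r^3).
\]
Since $\omega^{2r+1}=0$, the inclusion $C^k(Q)\subset U_i$ implies $C^{k+2r+1}(Q)\subset U_{i+1}$. Now $C^2(Q)\subset U_1$ and $U_{d+1}=\{1\}$. Hence $C^k(Q)=\{1\}$ for $k=(2r+1)d+2$, and $\varphi$ factors through $G/C^k(G)$. This last group is torsion-free, because all the factors $C^i(G)/C^{i+1}(G)$ are free abelian (see \cite{DK}, or \cite{W}).
\end{proof}

\appendix

\section{Appendix}

The admissible subgroup used for Theorem \ref{main} is supplied by a standard argument with the derived $p$-series.

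\begin{lemma}\label{subnormal}
Let $H$ be subnormal of $p$-power index in $G=G_\Gamma$. Then $H$ contains an admissible subgroup of $p$-power index in $G$.
\end{lemma}

\begin{proof}
Choose a chain $G=H_0\supset H_1\supset\dots\supset H_k=H$ in which each term is normal in the preceding one. The factors are finite $p$-groups. After refining the chain and repeating terms, we may assume that each factor has order $1$ or $p$, and that $k\geq2$.

Put $D_0=G$, and let $D_{i+1}$ be generated by the commutators and the $p$-th powers of elements of $D_i$. Each $D_i$ is preserved by all endomorphisms of $G$, and $D_i\subset H_i$ by induction. If $D_i$ has finite index in $G$, then it is finitely generated, so $D_i/D_{i+1}$ is a finite $p$-group. Thus each $D_i$ has $p$-power index in $G$. Finally, the exponent sum of a vertex $v$ maps $D_k$ into $p^k\Z$, which does not contain $2$. Hence $v^2\notin D_k$, and $D_k$ is admissible.
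\end{proof}

\end{document}
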